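\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{cite}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\dlt}{\delta}
\newcommand{\lbd}{\lambda}
\newcommand{\cH}{{\cal H}}
\newcommand{\cE}{{\cal E}}
\newcommand{\rgl}{\rangle}
\newcommand{\lgl}{\langle}
\newcommand{\Tr}{{\rm Tr}}

\begin{document}

\begin{center}
{\Large {\bf Entanglement of composite states in consecutive quantum
measurements of multimode systems}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 1cm

\begin{abstract}
Joint probabilities of two consecutive quantum measurements can sometimes be
generated by a density operator on a tensor product of two Hilbert spaces. We
find how entangled such a composite state can be. For two modes, the largest
negativity is obtained exactly for every initial state. Its overall maximum is
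$0.0674\ldots$, which replaces the known upper bound $(\sqrt2-1)/2=0.207\ldots$
For $d$ modes, the largest negativity is of order $d^{1/4}$, and the largest
robustness with respect to states with positive partial transpose is
asymptotically $(\ln d)/2\pi$. The largest distillable entanglement is unbounded,
but grows only as $\log_2\ln d$, and we determine it asymptotically to within one
bit. All lower bounds are given by explicit states. Mode interference, by
contrast, can always be reproduced with a separable composite state.
\end{abstract}

\vskip 3mm

PACS numbers: 03.65.Ta, 03.67.Mn, 03.65.Ud

\newpage

\section{Introduction}

A joint probability for two events tested one after the other is needed in
measurement theory, in quantum information processing, and in causal inference.
For noncommuting observables, the Born rule on the Hilbert space of the system
does not supply it. Yukalov and Sornette \cite{YS} proposed to give each
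measurement its own copy of the space, to convert the channel between the
measurements into a composite state by the Choi-Jamio{\l}kowski isomorphism, and
to apply the Born rule to that state. They connected the interference of modes
with the entanglement of the composite state, and took a maximally entangled state
as one of their examples. This raises the question of how much entanglement the
composite state of two consecutive measurements can have.

Later work has made the question precise. Exactly one operator reproduces the
correlations of consecutive L\"uders measurements of two-valued observables. It is
called the pseudo-density matrix, or the canonical state over time
\cite{FJV,Horsman,FP22,FP24}. A density operator that arises in this way is called
{\it temporally compatible}. Its correlations can be explained both by a common
source and by the evolution of a single system.

Song, Narasimhachar, Regula, Elliott and Gu \cite{Song} found a temporally
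compatible two-qubit state with negativity about $0.0087$. They also proved that
the negativity of such two-qubit states cannot exceed $(\sqrt2-1)/2$. Song and
Parzygnat \cite{SP} gave a criterion of temporal compatibility in every finite
dimension, and showed that all states with positive partial transpose (PPT)
satisfy it. Gaussian states were treated in Ref. \cite{Gauss}, and further
examples and criteria are given in Refs. \cite{Tolotti,Ban}. To our knowledge, the
exact two-qubit threshold has not been found, nor has the growth of the admissible
entanglement with the dimension.

Here we address both problems. Let $d$ be the dimension of the system at the
first measurement. The dimension at the second measurement is arbitrary in
(ii)--(iv), and the lower bounds hold already when it equals $d$. We establish the
following.

(i) Every temporally compatible two-qubit state with initial state $\rho_B$ has
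negativity
$$
N \leq \frac{\lbd(1-\lbd)}{2\,[\,1+\sqrt{\lbd(2-\lbd)}\,]} \; , \qquad
\lbd = 2\sqrt{\det\rho_B} \; .
$$
Equality is attained for every $\rho_B$. The maximum over $\rho_B$ is
$0.06744\ldots$

(ii) The largest negativity for $d$ modes lies between $(d^{1/4}-3)/6$ and
$33\,d^{1/4}$. For unrestricted states it is $(d-1)/2$.

(iii) The largest PPT robustness is $(\ln d)/2\pi+O(\ln\ln d)$. For unrestricted
states it is $d$.

(iv) The largest distillable entanglement lies between
$\log_2[(\ln d)/4\pi]-o(1)$ and $\log_2[(\ln d)/2\pi]+o(1)$. For unrestricted
states it is $\log_2 d$.

We also record the elementary fact that this entanglement is never needed for the
mode interference of Ref. \cite{YS}.

\section{Composite states of consecutive measurements}

We keep the labels of Ref. \cite{YS}. The first measurement refers to a space
$\cH_B$ of dimension $d$, and the second to a finite-dimensional space $\cH_A$.
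The system starts in a state $\rho_B$. Between the measurements it passes through
a channel $\cE$, that is, a completely positive trace-preserving map. A composite
state is a density operator $\rho$ on $\cH_A\otimes\cH_B$, and it assigns the
joint probabilities
\be
p(A_n\otimes B_\al) = \Tr\,\rho\,(P_n\otimes P_\al) \; , \qquad
P_n=|n\rgl\lgl n| \; , \quad P_\al=|\al\rgl\lgl\al| \; .
\ee
Tensor factors equal to the identity will usually be omitted.

Reference \cite{YS} does not fix a formula for $\rho$ in terms of $\rho_B$ and
$\cE$. We fix it, as in Refs. \cite{FJV,FP24,Song,SP}, by the measured
correlations. Let $X$ be any observable on $\cH_A$. Let $Y=P_+-P_-$, where $P_\pm$
are projectors on $\cH_B$ with $P_++P_-=1$. The state $\rho$ is temporally
compatible if, for some channel $\cE$ and all such $X$ and $Y$,
\be
\label{corr}
\Tr\,\rho\,(X\otimes Y) = \Tr\, X\,\cE(P_+\rho_BP_+-P_-\rho_BP_-) \; ,
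\qquad \rho_B=\Tr_A\rho \; .
\ee
The right-hand side is the mean product of the two outcomes under the L\"uders
rule. The opposite time order is covered by exchanging the labels.

The argument of $\cE$ in Eq. (\ref{corr}) equals $(Y\rho_B+\rho_BY)/2$. The
admissible $Y$ span all operators, so in this form the equation extends to every
$Y$. Write
\be
\rho_B=\sum_i p_i|i\rgl\lgl i| \; , \qquad
\rho=\sum_{ij}\rho_{ij}\otimes|i\rgl\lgl j| \; , \qquad
\rho^\Gamma=\sum_{ij}\rho_{ij}\otimes|j\rgl\lgl i| \; .
\ee
Here $\rho_{ij}$ acts on $\cH_A$, with $\Tr\rho_{ij}=p_i\dlt_{ij}$, and $\Gamma$
is the partial transposition. Taking $Y=|j\rgl\lgl i|$ shows that
Eq. (\ref{corr}) is equivalent to
\be
\label{blocks}
\rho_{ij}=\frac{p_i+p_j}{2}\;\cE(|j\rgl\lgl i|) \; .
\ee

We may restrict $\cH_B$ to the support of $\rho_B$. Indeed, a channel on the
support extends to the whole space, with Eq. (\ref{blocks}) preserved, if one first
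measures the support projector. Thus all $p_i$ are positive, and there are at most
$d$ of them. Equation (\ref{blocks}) then defines a unique trace-preserving linear
map $\cE$ for every $\rho$. By Choi's theorem \cite{Choi}, this map is a channel
exactly when
$$
C=\sum_{ij}\cE(|i\rgl\lgl j|)\otimes|i\rgl\lgl j| \geq 0 \; .
$$
In terms of $C$,
\be
\label{jordan}
\rho^\Gamma=\frac12\,(\rho_BC+C\rho_B) \; , \qquad \Tr_AC=1 \; .
\ee

Now put
\be
\label{kernel}
h_i=-\ln p_i\geq0 \; , \qquad
s(x)=\frac{1}{\cosh(x/2)}=\int_{-\infty}^{\infty}\frac{e^{itx}}{\cosh\pi t}\;dt \; ,
\ee
and introduce the {\it dephased state}
\be
\label{sigma}
\sigma=\sum_{ij}s(h_i-h_j)\,\rho_{ij}\otimes|i\rgl\lgl j| \; .
\ee
By the integral in Eq. (\ref{kernel}), $\sigma$ is a mixture of local unitary
rotations of $\rho$, so it is a state. Since
$s(h_i-h_j)=2\sqrt{p_ip_j}/(p_i+p_j)$, we have
$\sigma^\Gamma=\rho_B^{1/2}C\rho_B^{1/2}$. Therefore
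\be
\label{crit}
\rho \;\; \mbox{is temporally compatible} \quad\Longleftrightarrow\quad
\sigma^\Gamma\geq0 \; .
\ee
This is the criterion of Song and Parzygnat (Theorem III.11 of Ref. \cite{SP}).
Our task is to find how much entanglement the two conditions $\rho\geq0$ and
$\sigma^\Gamma\geq0$ allow together.

\section{Measures of entanglement}

We denote the trace, Hilbert-Schmidt and operator norms by $\|\cdot\|_1$,
$\|\cdot\|_2$ and $\|\cdot\|$. The {\it negativity} \cite{VW} is
\be
N(\rho)=\frac12\left(\|\rho^\Gamma\|_1-1\right) \; ,
\ee
which is the sum of the moduli of the negative eigenvalues of $\rho^\Gamma$. By
the {\it PPT robustness} we mean
\be
R(\rho)=\min\{\Tr\,\omega: \; \omega\geq\rho , \; \omega^\Gamma\geq0\} \; .
\ee
With this normalization, $R=1$ for PPT states, and $\log_2R$ is the max-relative
entropy \cite{Datta} to the set of PPT states. The {\it distillable entanglement}
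$E(\rho)$ is the optimal asymptotic number of two-qubit Bell pairs per copy of
$\rho$ obtainable by local operations and classical communication (LOCC). All
three refer to $\rho$ regarded as the state of two separate systems.

Three known facts will be used. The first goes back to Rains \cite{Rains}. Let
$|\Phi_K\rgl$ be a maximally entangled vector of two $K$-level systems. The
partial transpose of its projector has norm $1/K$, and an LOCC map $\Lambda$
preserves the PPT property. Hence
\be
\label{rains}
\lgl\Phi_K|\Lambda(\rho)|\Phi_K\rgl\leq\frac{R(\rho)}{K} \; , \qquad
E(\rho)\leq\log_2R(\rho) \; .
\ee
The second inequality follows from the first, because $\rho\leq\omega$ implies
$\rho^{\otimes n}\leq\omega^{\otimes n}$.

The second fact is the reduction criterion \cite{HH},
\be
\label{red}
\omega^\Gamma\geq0 \quad\Longrightarrow\quad \omega\leq(\Tr_B\,\omega)\otimes1 \; .
\ee
The third is the hashing inequality \cite{DW},
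\be
\label{hash}
E(\rho)\geq S(\rho_B)-S(\rho) \; ,
\ee
where $S$ is the von Neumann entropy in bits.

We write $N_d$, $R_d$ and $E_d$ for the suprema of the three measures over all
temporally compatible states with $\dim\cH_B=d$.

\section{Interference without entanglement}

In Ref. \cite{YS}, an uncertain first measurement is described by a multimode
vector $|B\rgl=\sum_\al b_\al|\al\rgl$. The prospect $\pi_n=A_n\otimes B$ has the
probability $p(\pi_n)=f(\pi_n)+q(\pi_n)$, where
\be
f(\pi_n)=\sum_\al|b_\al|^2\lgl n\al|\rho|n\al\rgl \; , \qquad
q(\pi_n)=\sum_{\al\neq\bt}b_\al^*b_\bt\lgl n\al|\rho|n\bt\rgl \; .
\ee
There, entanglement is stated to be necessary for a nonzero interference term $q$,
with separability understood as diagonality in the basis $|n\al\rgl$. We use the
usual definition, in which a separable state is any mixture of product states.

Only the operators $\lgl n|\rho|n\rgl$ on $\cH_B$ enter these formulas. In
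particular, $q(\pi_n)$ vanishes for all $|B\rgl$ exactly when
$\lgl n|\rho|n\rgl$ is diagonal in the modes $|\al\rgl$. The state
\be
\rho'=\sum_nP_n\otimes\lgl n|\rho|n\rgl
\ee
is separable and gives the same $f$ and $q$ as $\rho$. If $\rho$ satisfies
Eq. (\ref{blocks}), then so does $\rho'$, with the channel
$\sum_nP_n\cE(\cdot)P_n$.

Thus every interference pattern of this kind is reproduced by a separable
composite state. This is an instance of the familiar difference between
conditional coherence and entanglement \cite{Chitambar}. The entanglement of a
composite state has to be examined directly.

\section{Negativity of two-mode systems}

Let both spaces have dimension two, and let $\rho$ be temporally compatible. Put
$\lbd=2\sqrt{p_0p_1}$. In block form,
\be
\rho=\begin{pmatrix}\rho_{00}&\rho_{01}\\ \rho_{10}&\rho_{11}\end{pmatrix} , \quad
\rho^\Gamma=\begin{pmatrix}\rho_{00}&\rho_{10}\\ \rho_{01}&\rho_{11}\end{pmatrix} , \quad
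\sigma^\Gamma=\begin{pmatrix}\rho_{00}&\lbd\rho_{10}\\ \lbd\rho_{01}&\rho_{11}\end{pmatrix} .
\ee
If $\lbd=0$, then $\rho$ is a product state. If $\lbd=1$, then $\rho=\sigma$. In
both cases $N=0$, so we assume $0<\lbd<1$ and $N=N(\rho)>0$.

The partial transpose of a two-qubit state has at most one negative eigenvalue
\cite{STV}, which therefore equals $-N$. Write its eigenvector as
$c_0|u\rgl|0\rgl+c_1|v\rgl|1\rgl$. The unit vectors $u$ and $v$ need not be
orthogonal. Define
$$
a=\lgl u|\rho_{00}|u\rgl \; , \qquad b=\lgl v|\rho_{11}|v\rgl \; , \qquad
z=|\lgl v|\rho_{01}|u\rgl| \; .
$$
Compress $\rho^\Gamma$ and $\sigma^\Gamma$ to the plane spanned by the orthonormal
vectors $|u\rgl|0\rgl$ and $|v\rgl|1\rgl$. The first compression has the
eigenvalue $-N$, and the second is positive. Hence
\be
\label{q1}
(a+N)(b+N)=z^2 \; , \qquad \lbd^2z^2\leq ab \; .
\ee

A third relation comes from $\Tr\rho_{01}=0$. Let $u'$ and $v'$ be unit vectors
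orthogonal to $u$ and $v$, respectively, and let
$J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Up to phases, the
row vectors $v'^TJ$ and $u^TJ$ equal $\lgl v|$ and $\lgl u'|$. Since $\rho_{01}$
is traceless, the matrix $J\rho_{01}$ is symmetric. Therefore
$$
z=|v'^TJ\rho_{01}u|=|u^TJ\rho_{01}v'|=|\lgl u'|\rho_{01}|v'\rgl| \; .
$$
The positivity of $\rho$ now gives
\be
\label{q2}
z^2\leq\lgl u'|\rho_{00}|u'\rgl\,\lgl v'|\rho_{11}|v'\rgl=(p_0-a)(p_1-b) \; .
\ee

It remains to eliminate $a$, $b$ and $z$. The equality in Eq. (\ref{q1}) turns
Eq. (\ref{q2}) into
\be
\label{line}
a(p_1+N)+b(p_0+N)\leq\frac{\lbd^2}{4}-N^2 \; .
\ee
With $\kappa=\lbd^2N/(1-\lbd^2)>0$, the inequality in Eq. (\ref{q1}) becomes
$ab\geq\kappa(a+b+N)$. This forces $a>\kappa$ and $b>\kappa$, and can be written as
\be
\label{hyp}
(a-\kappa)(b-\kappa)\geq\frac{\kappa^2}{\lbd^2} \; .
\ee
Put
$$
T=2\sqrt{(p_0+N)(p_1+N)}=\sqrt{\lbd^2+4N+4N^2} \; .
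$$
By Eq. (\ref{hyp}) and the inequality between arithmetic and geometric means,
$$
(a-\kappa)(p_1+N)+(b-\kappa)(p_0+N)\geq\frac{\kappa T}{\lbd} \; .
$$
So Eq. (\ref{line}) yields $\kappa(1+2N)+\kappa T/\lbd\leq\lbd^2/4-N^2$. After
multiplication by $4(1-\lbd^2)$, this reads $(\lbd T+2N)^2\leq\lbd^2$, that is,
\be
\label{final}
\lbd\sqrt{\lbd^2+4N+4N^2}+2N\leq\lbd \; .
\ee
The left-hand side increases with $N$. It reaches $\lbd$ at the root of
$$
4(1-\lbd)N^2-4\lbd N+\lbd^2(1-\lbd)=0
$$
that is smaller than $\lbd/2$. Consequently,
\be
\label{Nl}
N\leq N^*(\lbd)\equiv\frac{\lbd(1-\lbd)}{2\,[\,1+\sqrt{\lbd(2-\lbd)}\,]} \; .
\ee

To attain the bound, take $N=N^*(\lbd)$ and
$$
a=\kappa+\frac{\kappa}{\lbd}\sqrt{\frac{p_0+N}{p_1+N}} \; , \qquad
b=\kappa+\frac{\kappa}{\lbd}\sqrt{\frac{p_1+N}{p_0+N}} \; .
$$
Then Eqs. (\ref{line}) and (\ref{hyp}) are equalities. The first of them implies
$a<p_0$ and $b<p_1$. With $\cH_A$ as the first factor, define
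$$
\rho=|\chi\rgl\lgl\chi|+a\,|10\rgl\lgl10|+b\,|01\rgl\lgl01| \; ,
$$
\be
|\chi\rgl=\sqrt{p_0-a}\;|00\rgl+\sqrt{p_1-b}\;|11\rgl \; .
\ee
This state has $\rho_B={\rm diag}(p_0,p_1)$. The number
$z=\sqrt{(p_0-a)(p_1-b)}$ satisfies both relations (\ref{q1}) with equality. The
only nondiagonal blocks of $\sigma^\Gamma$ and $\rho^\Gamma$ are, respectively,
$$
\begin{pmatrix}a&\lbd z\\ \lbd z&b\end{pmatrix} , \qquad
\begin{pmatrix}a&z\\ z&b\end{pmatrix} .
$$
The first is positive, so $\rho$ is temporally compatible. The second has the
eigenvalue $-N^*(\lbd)$.

Finally, substitute $\lbd=(1-t)^2/(1+t^2)$, with $0\leq t\leq1$. Then
$$
N^*=\frac{t(1-t)^2}{2(1+t^2)} \; .
$$
Inside the interval, the derivative has the sign of $1-3t-t^2-t^3$.

{\it Thus bound (\ref{Nl}) is attained for every initial state, and the largest
negativity of a temporally compatible two-qubit state is}
\be
\label{two}
\frac{t_*(1-t_*)^2}{2(1+t_*^2)}=0.06744\ldots \; ,
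\ee
{\it where $t_*\approx0.2956$ is the real root of $t^3+t^2+3t=1$.} Negativity is
symmetric in the two qubits, so any larger value excludes both time orders.

\section{Domination by dephased states}

For many modes, we need to recover information about $\rho$ from $\sigma$. This
can be done with an operator inequality.

Let $\mu$ be a nonzero finite positive measure on the real line. Define
\be
g(x)=\int s(x-y)\,d\mu(y) \; , \qquad Q=\int g(x)\,d\mu(x) \; , \qquad
G=\sum_ig(h_i)|i\rgl\lgl i| \; .
\ee
Put $\hat\mu(t)=\int e^{-ity}d\mu(y)$. For any complex numbers $c_j$,
Eq. (\ref{kernel}) gives
$$
\sum_jc_jg(h_j)=\int\Big(\sum_jc_je^{ith_j}\Big)\frac{\hat\mu(t)}{\cosh\pi t}\;dt \; ,
\qquad Q=\int\frac{|\hat\mu(t)|^2}{\cosh\pi t}\;dt \; .
$$
By the Cauchy-Schwarz inequality,
$$
\Big|\sum_jc_jg(h_j)\Big|^2\leq Q\sum_{ij}c_ic_j^*\,s(h_i-h_j) \; .
$$
Since $g>0$, it follows that the matrix
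$$
m_{ij}=\frac{Q\,s(h_i-h_j)}{g(h_i)\,g(h_j)}-1
$$
is positive semidefinite. The Schur product theorem \cite{Bhatia} then gives
$\sum_{ij}m_{ij}\,\rho_{ij}\otimes|i\rgl\lgl j|\geq0$. This operator equals
$QG^{-1}\sigma G^{-1}-\rho$. Conjugation by the real diagonal matrix $G^{-1}$
commutes with $\Gamma$.

{\it Thus, for every temporally compatible $\rho$ and every such $\mu$, the
operator $\omega=QG^{-1}\sigma G^{-1}$ satisfies}
\be
\label{dom}
\rho\leq\omega \; , \qquad \omega^\Gamma\geq0 \; , \qquad
\Tr_A\,\omega=Q\sum_i\frac{p_i}{g(h_i)^2}\;|i\rgl\lgl i| \; .
\ee

\section{Negativity of multimode systems}

Let $\rho$ be temporally compatible. For $k=0,1,2,\ldots$, let $\Pi_k$ project
onto the vectors $|i\rgl$ with $k\leq h_i<k+1$. Denote its rank by $n_k$ and its
weight by $w_k=\Tr\rho_B\Pi_k$. Then
\be
\label{shell}
\sum_kw_k=1 \; , \qquad n_k\leq e^{k+1}w_k \; , \qquad
w_k\leq\min\{1,\,de^{-k}\} \; .
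\ee
We estimate the block $\Pi_k\rho^\Gamma\Pi_l$, with $k\leq l$, in two ways.

The first estimate uses the positivity of $C$. Since $\Tr\,C\Pi_k=n_k$, we have
$$
\|\Pi_kC\Pi_l\|_1\leq\|\Pi_kC^{1/2}\|_2\,\|C^{1/2}\Pi_l\|_2=\sqrt{n_kn_l} \; .
$$
Both $\rho_B\Pi_k$ and $\rho_B\Pi_l$ have norm at most $e^{-k}$. Equations
(\ref{jordan}) and (\ref{shell}) therefore give
\be
\label{estI}
\|\Pi_k\rho^\Gamma\Pi_l\|_1\leq e^{-k}\sqrt{n_kn_l}
\leq e^{1+(l-k)/2}\sqrt{w_kw_l} \; .
\ee

The second estimate uses the positivity of $\rho$. In Eq. (\ref{dom}), take for
$\mu$ the unit mass at $l+1/2$. Then $Q=1$, and $g(h_i)\geq1/\cosh(1/4)$ on the
range of $\Pi_l$. The operator $\Pi_l\omega\Pi_l$ is PPT. Let $\tau$ be its partial
trace over $\cH_B$. By Eq. (\ref{red}),
$$
\Pi_l\rho\Pi_l\leq\tau\otimes1 \; , \qquad
\Tr\,\tau\leq w_l\cosh^2(1/4)\leq2w_l \; .
$$
The first inequality means that $\Pi_l\rho^{1/2}=\tau^{1/2}F$ for some operator $F$
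with $\|F\|\leq1$. Hence
$$
\Pi_l\rho\Pi_k=\tau^{1/2}M \; , \qquad M=F\rho^{1/2}\Pi_k \; , \qquad
\|M\|_2^2\leq w_k \; .
$$
Since $M=M\Pi_k$ and $\tau$ acts on $\cH_A$, partial transposition gives
$\Pi_k\rho^\Gamma\Pi_l=(\tau^{1/2}\otimes\Pi_k)M^\Gamma$. It also preserves the
Hilbert-Schmidt norm, so
\be
\label{estII}
\|\Pi_k\rho^\Gamma\Pi_l\|_1\leq\|\tau^{1/2}\otimes\Pi_k\|_2\,\|M\|_2
\leq\sqrt{2n_kw_kw_l}\leq e^{1+k/2}\sqrt{w_kw_l} \; .
\ee

Taking the smaller of the bounds (\ref{estI}) and (\ref{estII}), and adding the
adjoint blocks, we obtain
\be
\|\rho^\Gamma\|_1\leq2e\sum_le^{l/4}\sqrt{w_l}\;\sum_{k\leq l}e^{-|k-l/2|/2}\sqrt{w_k} \; .
\ee
For $c>0$ and real $x$, summing two geometric series gives
$\sum_{k\in\mathbb{Z}}e^{-c|k-x|}\leq\coth(c/2)$. By the Cauchy-Schwarz
inequality, the inner sum is thus at most $\sqrt{\coth(1/2)}$. The last inequality
in Eq. (\ref{shell}) gives $e^{l/4}\sqrt{w_l}\leq d^{1/4}e^{-|l-\ln d|/4}$.
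Therefore
\be
\label{Nup}
\|\rho^\Gamma\|_1\leq2e\sqrt{\coth(1/2)}\;\coth(1/8)\;d^{1/4}<65\,d^{1/4} \; .
\ee

We now show that the exponent cannot be lowered. The idea that a coherence between
two separable blocks can carry a large negativity comes from the locking of
entanglement \cite{Lock}. Here the two blocks must also have very different local
spectra.

Take $m\geq4$ and $\cH_A=\cH_B=\mathbb{C}^m\oplus\mathbb{C}^{m^2}$. Let $I_0$ and
$I_1$ project onto the two summands, whose bases are $|r\rgl$ and $|\bar j\rgl$.
Let $W_1,\ldots,W_{m^2}$ be unitary $m\times m$ matrices with
$\Tr\,W_j^\dagger W_{j'}=m\dlt_{jj'}$, for example the discrete Weyl matrices. The
vectors
$$
|\phi_j\rgl=\frac{1}{\sqrt m}\sum_{r=1}^mW_j|r\rgl\otimes|r\rgl
$$
form an orthonormal basis of the range of $I_0\otimes I_0$. Put
$|\psi_j\rgl=|\phi_j\rgl+|\bar j\rgl|\bar j\rgl$ and
\be
\label{ex}
\rho=\frac{1}{6m^2}\sum_j|\psi_j\rgl\lgl\psi_j|
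+\frac{1}{3m^3}\,(I_0\otimes I_1+I_1\otimes I_0) \; .
\ee
This is a state, and both its marginals equal $I_0/2m+I_1/2m^2$. The dephasing
(\ref{sigma}) multiplies the cross terms between $|\phi_j\rgl$ and
$|\bar j\rgl|\bar j\rgl$ by $2\sqrt m/(m+1)$ and leaves the rest unchanged.

On the ranges of $I_0\otimes I_0$ and $I_1\otimes I_1$, the operators
$\rho^\Gamma$ and $\sigma^\Gamma$ are diagonal and positive. The cross terms give
$$
\Big(\sum_j|\phi_j\rgl\lgl\bar j|\lgl\bar j|\Big)^\Gamma=\frac{V}{\sqrt m} \; ,
\qquad V\,|\bar j\rgl|r\rgl=W_j|r\rgl\otimes|\bar j\rgl \; ,
$$
where $V$ maps the range of $I_1\otimes I_0$ unitarily onto that of
$I_0\otimes I_1$. Each of these ranges has dimension $m^3$. On their sum,
$\rho^\Gamma$ and $\sigma^\Gamma$ have the form
$$
\frac{1}{6m^3}\begin{pmatrix}2&\xi V\\ \xi V^\dagger&2\end{pmatrix} ,
$$
with $\xi=\sqrt m$ and $\xi=2m/(m+1)<2$, respectively. Hence $\sigma^\Gamma\geq0$,
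while
\be
N(\rho)=\frac{\sqrt m-2}{6} \; .
\ee
Exchanging the two spaces only transposes the matrices $W_j$. So state (\ref{ex})
is temporally compatible in both time orders.

For $d>81$, choose $m=\lfloor\sqrt d\rfloor-1$. Then $m^2+m\leq d$ and
$\sqrt m\geq d^{1/4}-1$. For $d\leq81$, the lower bound below is trivial.

{\it Thus, for every $d$,}
\be
\label{Nd}
\frac{d^{1/4}-3}{6}\leq N_d\leq33\,d^{1/4} \; .
\ee
{\it The same bounds hold if compatibility with both time orders is required.}

\section{Robustness of multimode systems}

We return to Eq. (\ref{dom}). Fix $r\geq1$, and let $\mu$ be the Lebesgue measure
on the interval $[-r,\,\ln d+2r]$. We use
$$
\int_{-\infty}^\infty s(x)\,dx=2\pi \; , \qquad
e^{-|x|/2}\leq s(x)\leq2e^{-|x|/2} \; .
$$
The first relation gives $Q\leq2\pi(\ln d+3r)$.

If $0\leq h_i\leq\ln d+r$, then $h_i$ is at distance at least $r$ from both ends
of the interval. Hence
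$$
g(h_i)\geq2\pi-8e^{-r/2}>0 \; .
$$
The corresponding $p_i$ sum to at most one. If $h_i>\ln d+r$, then
$$
g(h_i)\geq\int_{-r}^{\ln d+r}e^{-(h_i-y)/2}\,dy\geq e^{-(h_i-\ln d-r)/2} \; ,
$$
so that $p_i/g(h_i)^2\leq e^{-r}/d$. There are at most $d$ such terms. Taking the
trace in Eq. (\ref{dom}), we find
\be
\label{Rexp}
R_d\leq2\pi(\ln d+3r)\left[\frac{1}{(2\pi-8e^{-r/2})^2}+e^{-r}\right]
\ee
for all $d$ and all $r\geq1$. For large $d$, set $r=2\ln\ln d$ and use
Eq. (\ref{rains}).

{\it Thus, as $d\to\infty$,}
\be
\label{Rup}
R_d\leq\frac{\ln d}{2\pi}+O(\ln\ln d) \; , \qquad
E_d\leq\log_2\frac{\ln d}{2\pi}+o(1) \; .
\ee

In particular, the overlap of a temporally compatible state with the $d$-mode Bell
state considered in Ref. \cite{YS} is at most $(1+o(1))(\ln d)/(2\pi d)$. This
remains true after any LOCC processing of the state.

\section{Composite states with distillable entanglement}

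We now construct states that attain the constant $1/2\pi$. The first step is to
find a distillable state that becomes PPT under the dephasing (\ref{sigma}) when
the numbers $h_i$ are prescribed to be equally spaced. The second step is to
enlarge the spaces so that these numbers really come from the marginal.

Let $d$ be large, and put
\be
\label{par}
n=\lceil\ln d\,\rceil \; , \qquad \dlt=\frac1n \; , \qquad
L=\left\lfloor n\ln\frac{d}{n^5}\right\rfloor \; .
\ee
Then $L\leq n^2$ and $\dlt L=\ln d-O(\ln\ln d)$. On
$\mathbb{C}^L\otimes\mathbb{C}^L$, with the label of the first factor understood
modulo $L$, define
$$
|\Psi_j\rgl=\frac{1}{\sqrt L}\sum_{k=1}^L|k+j\rgl|k\rgl \; ,
$$
\be
\gamma=\frac1Z\sum_{j\in\mathbb{Z}}s(\dlt j)\,|\Psi_j\rgl\lgl\Psi_j| \; , \qquad
Z=\sum_{j\in\mathbb{Z}}s(\dlt j)\leq1+\frac{2\pi}{\dlt} \; .
\ee
The bound on $Z$ follows by comparing the sum with the integral. Both marginals
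of $\gamma$ are maximally mixed.

Let $\tilde\gamma$ be obtained from $\gamma$ by multiplying the block
$|k\rgl\lgl k'|$ of the second factor by $s(\dlt(k-k'))$. Changing the summation
variable from $j$ to $t=j+k+k'$ gives
\be
\label{gt}
\tilde\gamma^\Gamma=\frac{1}{LZ}\sum_{t\in\mathbb{Z}}\sum_{k,k'=1}^L
s(\dlt(t-k-k'))\,s(\dlt(k-k'))\;|t-k',k'\rgl\lgl t-k,k| \; .
\ee
For fixed $t$, put $a_k=\cosh[\dlt(k-t/2)]$. The identity
$2\cosh(x+y)\cosh(x-y)=\cosh2x+\cosh2y$ yields
\be
s(\dlt(t-k-k'))\,s(\dlt(k-k'))=\frac{2}{a_k+a_{k'}}
=2\int_0^\infty e^{-ua_k}e^{-ua_{k'}}\,du \; .
\ee
This is a positive semidefinite Cauchy matrix \cite{Bhatia}. So every term of the
sum over $t$ in Eq. (\ref{gt}) is positive, and
\be
\label{gppt}
\tilde\gamma^\Gamma\geq0 \; .
\ee

The entropy of $\gamma$ is at most the Shannon entropy of the weights
$s(\dlt j)/Z$, namely
$$
S(\gamma)\leq\log_2Z-\frac1Z\sum_js(\dlt j)\log_2s(\dlt j) \; .
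$$
As $\dlt\to0$, the Riemann sums converge, since the functions involved are
continuous and decay exponentially. The substitution $s(x)=\cos\varphi$ gives
$$
-\int_{-\infty}^\infty s(x)\log_2s(x)\,dx
=-2\int_{-\pi/2}^{\pi/2}\log_2\cos\varphi\;d\varphi=2\pi \; .
$$
Since $\dlt Z\to2\pi$, we obtain $S(\gamma)\leq\log_2(4\pi/\dlt)+o(1)$. By
Eq. (\ref{hash}) and the definition of $\gamma$,
\be
\label{gE}
E(\gamma)\geq\log_2\frac{\dlt L}{4\pi}-o(1) \; , \qquad
\lgl\Psi_0|\gamma|\Psi_0\rgl\geq\frac{\dlt}{2\pi+\dlt} \; .
\ee

In the second step, level $k$ of the second factor is spread over a number of
modes proportional to $e^{\dlt k}$. The resulting spectrum has nearly equal weight
on each logarithmic scale, as in embezzling states \cite{vDH}. The spreading is
controlled by a classical variable recorded in $\cH_A$, so that it can be undone
by LOCC.

Put $D_k=\lceil ne^{\dlt k}\rceil$ and $D=nD_L$. Let $\cH_B$ have the basis
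$|k,y\rgl$, with $1\leq k\leq L$ and $0\leq y<D_k$. Let
$$
\cH_A=(\mathbb{C}^D\otimes\mathbb{C}^L)\oplus\mathbb{C}|\emptyset\rgl \; .
$$
By Eq. (\ref{par}), $D_L\leq2d/n^4$. Both dimensions are therefore at most
$DL+1\leq2d/n+1\leq d$, and the spaces can be embedded into $\mathbb{C}^d$.

For $x=0,\ldots,D-1$, define the isometry $V_x:\mathbb{C}^L\to\cH_B$ and the state
$\eta$ by
\be
V_x|k\rgl=|k,\;x\bmod D_k\rgl \; , \qquad
\eta=\frac1D\sum_x|x\rgl\lgl x|\otimes(1\otimes V_x)\,\gamma\,(1\otimes V_x^\dagger) \; .
\ee
The marginal $\eta_B$ is diagonal. At most $D/D_k+1$ values of $x$ have a given
residue modulo $D_k$, so
$$
\lgl k,y|\eta_B|k,y\rgl\leq\frac{1+1/n}{LD_k}\leq\frac{n+1}{n^2L}\;e^{-\dlt k} \; .
$$
The marginal that we want is
$$
\rho_B=c\sum_{k,y}e^{-\dlt k}\,|k,y\rgl\lgl k,y| \; , \qquad
\frac1c=\sum_kD_ke^{-\dlt k}\leq(n+1)L \; .
$$
With $\theta=n^2/(n+1)^2$, the last two estimates show that
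$\theta\eta_B\leq\rho_B$. Hence
\be
\label{state}
\rho=\theta\,\eta+|\emptyset\rgl\lgl\emptyset|\otimes(\rho_B-\theta\,\eta_B)
\ee
is a state with exactly this marginal.

For state (\ref{state}), $h_{k,y}=\dlt k-\ln c$. The dephasing (\ref{sigma}) thus
replaces $\gamma$ by $\tilde\gamma$ in $\eta$, and leaves the second term, which
is diagonal, unchanged. The isometries $V_x$ are real, so conjugation by them
commutes with $\Gamma$. Equation (\ref{gppt}) now gives $\sigma^\Gamma\geq0$. By
criterion (\ref{crit}), $\rho$ is temporally compatible.

The holder of $\cH_A$ can measure whether the system is in $|\emptyset\rgl$ and,
if it is not, read $x$ and announce it. The holder of $\cH_B$ then inverts $V_x$.
This produces $\gamma$ with probability $\theta=1-O(1/\ln d)$, and both parties
know when it has succeeded. Therefore $E(\rho)\geq\theta E(\gamma)$. Also,
Eq. (\ref{rains}) with $K=L$, together with Eq. (\ref{gE}), gives
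$$
R(\rho)\geq\frac{\theta\,\dlt L}{2\pi+\dlt}=\frac{\ln d}{2\pi}-O(\ln\ln d) \; .
$$
We combine these estimates with Eqs. (\ref{Rup}) and (\ref{gE}), noting that
$(1-\theta)\log_2\ln d\to0$.

{\it Thus, as $d\to\infty$,}
\be
\label{Rd}
R_d=\frac{\ln d}{2\pi}+O(\ln\ln d) \; ,
\ee
\be
\label{Ed}
\log_2\frac{\ln d}{4\pi}-o(1)\;\leq\;E_d\;\leq\;\log_2\frac{\ln d}{2\pi}+o(1) \; .
\ee

\section{Conclusion}

We have examined the composite states that reproduce the correlations of two
consecutive measurements, and have found the following limits on their
entanglement.

(i) For two qubits, the largest negativity at a given initial state is given by
Eq. (\ref{Nl}). The exact threshold above which a temporal explanation is
impossible is the number (\ref{two}), less than one third of the bound of
Ref. \cite{Song}.

(ii) For $d$ modes, the largest negativity grows as $d^{1/4}$, whether one time
order or both are required.

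(iii) The largest PPT robustness is asymptotically $(\ln d)/2\pi$.

(iv) The largest distillable entanglement is $\log_2\ln d+O(1)$. No fixed amount
of distillable entanglement excludes a temporal explanation in all dimensions. But
for two registers of $\nu$ qubits each, about $\log_2\nu$ Bell pairs per copy
already exclude it.

The constant in front of $d^{1/4}$ in Eq. (\ref{Nd}) and the position of $E_d$
within the one-bit interval (\ref{Ed}) remain undetermined.

\end{document}
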